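\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{asm}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Pb}{\bar{\Phi}}

\begin{document}
\title{Exactly similar t-test based on the first-stage F statistic with any number of weak instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether the two-stage least squares t-test can be made exactly similar by letting its critical value depend only on the first-stage F statistic and the error correlation implied by the null hypothesis. With one instrument, such a critical value is the VtF function of Lee, McCrary, Moreira, Porter and Yap (2023a). We prove that one exists for every number of instruments and every significance level up to 10\%, in the homoskedastic model with one endogenous regressor. It is unique among monotone tests, converges to the conventional critical value as F grows, and gives uniformly correct asymptotic size when the error variance is estimated. The construction rests on a scalar conditioning statistic, given which the signed root of F follows a one-parameter exponential family.
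\end{abstract}

\maketitle

\section{Introduction}

Empirical work with instrumental variables is usually summarized by the two-stage least squares (2SLS) estimate, its standard error, and the first-stage F statistic. The t-ratio formed from the first two is far from normal when instruments are weak, and the third is reported to judge how serious the problem is (Andrews, Stock and Sun, 2019). Staiger and Stock (1997) and Stock and Yogo (2005) provide thresholds for this purpose. A threshold bounds the size distortion without removing it, and offers no guidance when F falls short of it.

Tests whose null rejection probability does not depend on instrument strength are well known. They include those of Anderson and Rubin (1949) and Kleibergen (2002), and the conditional likelihood ratio and conditional Wald tests of Moreira (2003). Conditional Wald tests are studied further by Andrews, Moreira and Stock (2007) and Van de Sijpe and Windmeijer (2023), and are extended to non-homoskedastic errors by Lee, McCrary, Moreira, Porter and Yap (2023b). With several instruments, all of these tests use features of the data beyond the 2SLS estimate, F, and the error variance.

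For a single instrument, Lee, McCrary, Moreira and Porter (2022) replace the threshold by a critical value that varies with F. Their tF test is valid but conservative. The work closest to ours is Lee, McCrary, Moreira, Porter and Yap (2023a), who let the critical value depend also on the correlation implied by the null hypothesis, and require exact similarity. They obtain the resulting VtF function by an iterative construction that is evaluated numerically, and report shorter confidence intervals than those of Anderson and Rubin (1949). Yap (2023) observes that the same function applies to a jackknife t-ratio when the number of instruments diverges. To our knowledge, it has remained open whether an exactly similar critical value of this kind exists for 2SLS in any overidentified model. Even for one instrument, we know of no proof that the construction can be continued over the whole range of F.

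In this paper, we show that the answer is positive for every number $k$ of instruments and every level $\alpha\le0.1$. There are two steps. First, the sufficient statistic of Moreira (2003) cannot be recovered from the 2SLS estimate and F, but its projection $Q$ on the estimated first-stage direction can. We show that, given $Q$, a signed root of F has density proportional to $|x|^{k-1}e^{-(x-Q)^{2}/2}$. This characterizes all similar tests based on the 2SLS estimate and F, and reduces our problem to a scalar functional equation. Second, we solve this equation globally. The difficulty is that each value of the unknown function governs rejections in both tails, at different values of $Q$. Irregularities are therefore passed on indefinitely, and one must show that they never destroy monotonicity.

We treat one endogenous regressor, and homoskedastic errors are essential when $k\ge2$. We do not claim that the test has optimal power.

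Section \ref{sec:setup} presents the model and the conditional distribution. Section \ref{sec:main} constructs the test and states the main results. Section \ref{sec:ill} describes the critical values and the confidence sets. Proofs are collected in Appendix \ref{app}.

\section{Setup and test statistics}\label{sec:setup}

\subsection{Setup}

We consider the model
\[
y_{1}=y_{2}\beta+u,\qquad y_{2}=Z\Pi+v_{2},
\]
where $y_{1}$ and $y_{2}$ are $n\times1$ vectors, $\beta$ is a scalar, and $Z$ is a non-random $n\times k$ matrix of rank $k$. Exogenous regressors are taken to have been partialled out. Let $Y=(y_{1},y_{2})$, let $V=(u+v_{2}\beta,v_{2})$ be the reduced-form errors, and let $P_{Z}=Z(Z'Z)^{-1}Z'$. We test $H_{0}:\beta=\beta_{0}$ against $\beta\neq\beta_{0}$. A test is similar at level $\alpha$ if its null rejection probability equals $\alpha$ for every $\Pi\in\mathbb{R}^{k}$.

\begin{asm}
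The rows of $V$ are independent and identically distributed with mean zero and positive definite variance $\Omega=(\omega_{ij})$. One of the following holds.
\begin{description}
\item[1] [Normal errors] The rows are normal and $\Omega$ is known. The number $k\ge1$ is arbitrary.
\item[2] [General errors] $\Omega$ is unknown. For a fixed $C<\infty$, its eigenvalues lie in $[1/C,C]$ and $E\|V_{i}\|^{4}\le C$. As $n\to\infty$, $k$ is fixed and the largest diagonal element of $P_{Z}$ tends to zero.
\end{description}
\end{asm}

Assumption 1 is the limit experiment under weak instruments, and we use it for exact results. Neither assumption restricts $\Pi$. Throughout, $\phi$ and $\Phi$ are the standard normal density and distribution function, $\Pb=1-\Phi$, and
\[
\Pb(z)=\alpha/2,\qquad\Pb(z_{1})=\alpha,\qquad\Pr\{\chi_{k}^{2}>x_{0}^{2}\}=\alpha,\quad x_0>0.
\]

\subsection{The t and F statistics}

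Let $\sigma^{2}(\beta)=(1,-\beta)\Omega(1,-\beta)'$ and $\hat{\beta}=y_{2}'P_{Z}y_{1}/y_{2}'P_{Z}y_{2}$. The statistics of interest are
\[
t^{2}=\frac{(\hat{\beta}-\beta_{0})^{2}y_{2}'P_{Z}y_{2}}{\sigma^{2}(\hat{\beta})},\qquad F=\frac{y_{2}'P_{Z}y_{2}}{k\omega_{22}},\qquad\rho=\frac{\omega_{12}-\beta_{0}\omega_{22}}{\sigma(\beta_{0})\sqrt{\omega_{22}}}.
\]
Here $\rho\in(-1,1)$ is the correlation of $u$ and $v_{2}$ under $H_{0}$. Define
\[
S=\frac{(Z'Z)^{-1/2}Z'(y_{1}-y_{2}\beta_{0})}{\sigma(\beta_{0})},\qquad R=\frac{(Z'Z)^{-1/2}Z'y_{2}}{\sqrt{\omega_{22}}},\qquad T=R-\rho S.
\]
Under Assumption 1 and $H_{0}$, $S\sim N(0,I_{k})$ and $T\sim N(\lambda,(1-\rho^{2})I_{k})$ are independent, where $\lambda=(Z'Z)^{1/2}\Pi/\sqrt{\omega_{22}}$. Up to scale, these are the statistics of Moreira (2003). Put
\[
f=\|R\|=\sqrt{kF},\qquad s=\frac{S'R}{f},\qquad w=f-\rho s=\frac{T'R}{f},
\]
and, for $\rho\neq0$,
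\[
X=\frac{\mathrm{sgn}(w)f}{|\rho|},\qquad Q=\frac{|w|}{|\rho|}.
\]
Given $\Omega$ and $\beta_{0}$, the pair $(X,Q)$ is almost surely a one-to-one function of $(\hat{\beta},F)$.

\begin{prop}\label{prop:1}
Let $\eta$ be a nonnegative function, and let
\begin{equation}
c(F,\rho)=\left\{ \eta\!\left(\frac{\sqrt{kF}}{|\rho|}\right)^{2}+\frac{1-\rho^{2}}{kF}\right\} ^{-1},\qquad U(x)=\frac{x^{2}\eta(x)}{1+x\eta(x)}.\label{eq:c}
\end{equation}
For $\rho\neq0$, we have $t^{2}>c(F,\rho)$ if and only if $U(|X|)>q(X,Q)$, where
\[
q(x,Q)=\frac{Q|x|}{Q+|x-Q|}.
\]
\end{prop}

The proof shows that $t^{2}\le kF/(1-\rho^{2})$. For a fixed $\rho\ne0$, every positive critical value function can therefore be put in the form (\ref{eq:c}) after truncation at this bound. We call the test \emph{monotone} if $U$ is nondecreasing. Since $q(x,Q)=Q$ for $x\ge Q$, this means that, given $Q$, a test that rejects at some $x>Q$ also rejects at all larger values.

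\subsection{Conditional distribution}

For $Q\ge0$, let $P_{Q}$ be the distribution on $\mathbb{R}$ with density proportional to $|x|^{k-1}\phi(x-Q)$.

\begin{prop}\label{prop:2}
Suppose that Assumption 1 and $H_{0}$ hold, and $\rho\neq0$.
\begin{description}
\item[(i)] $Q$ is absolutely continuous, and the distribution of $X$ given $Q$ is $P_{Q}$.
\item[(ii)] A test $\varphi(X,Q)$ is similar at level $\alpha$ if and only if $\int\varphi(x,Q)dP_{Q}(x)=\alpha$ for almost every $Q>0$.
\end{description}
\end{prop}

\begin{rem}
For $k=1$, $Q=|T/\rho|$, and this is the conditioning argument of Moreira (2003) on which the VtF test is built. For $k\ge2$, $Q$ depends on $S$ as well as $T$. Conditioning on $T$ alone would give an integral equation over all directions of $R$. Part (ii) replaces it with one scalar condition for each $Q$, in which overidentification appears only through the factor $|x|^{k-1}$.
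\end{rem}

\section{Exactly similar t-test with any number of instruments}\label{sec:main}

Let $B$ denote the inverse of $U$. Propositions \ref{prop:1} and \ref{prop:2} lead to the equation
\begin{equation}
P_{Q}\{X>B(Q)\}+P_{Q}\{X<Q,\ B(q(X,Q))<|X|\}=\alpha,\qquad Q>0.\label{eq:E}
\end{equation}
Since $q(x,Q)<Q$ for $x<Q$, the second term involves only earlier values of $B$. A solution defines a critical value function if it is increasing, and our main result says that this is always the case.

\begin{thm}\label{thm:1}
Let $k\ge1$ and $0<\alpha\le0.1$. Equation (\ref{eq:E}) has a strictly increasing solution $B$ with $B(0+)=x_{0}$ and $B(Q)\ge Q+z_{1}$. Define
\[
U(x)=\sup\{q>0:B(q)<x\},\qquad\eta(x)=\frac{U(x)}{x\{x-U(x)\}},\qquad\eta(\infty)=\frac{1}{z},
\]
with $\sup\emptyset=0$, and define $c$ by (\ref{eq:c}). Then $\eta$ is continuous on $(0,\infty)$, and under Assumption 1 and $H_{0}$,
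\[
\Pr\{t^{2}>c(F,\rho)\}=\alpha\qquad\text{for all }\Pi\text{ and }\Omega.
\]
\end{thm}

A single function $\eta$, depending only on $k$ and $\alpha$, thus serves all values of $\rho$. The next theorem shows that the test agrees with the usual one when instruments are strong, and that no other monotone choice exists.

\begin{thm}\label{thm:2}
Let $k\ge1$ and $0<\alpha\le0.1$.
\begin{description}
\item[(i)] $\eta(x)\to1/z$ as $x\to\infty$. Hence $c$ is continuous on $(0,\infty)\times(-1,1)$, and $c(F,\rho)\to z^{2}$ as $F\to\infty$, uniformly in $\rho$.
\item[(ii)] Fix $\rho\neq0$. If the test $t^{2}>\tilde{c}(F)$, with $\tilde{c}>0$, is monotone and similar at level $\alpha$ under Assumption 1, then $\min\{\tilde{c}(F),kF/(1-\rho^{2})\}=c(F,\rho)$ for all $F>0$.
\end{description}
\end{thm}

For a feasible test, let $\hat{t}$, $\hat{F}$ and $\hat{\rho}$ be computed with $\hat{\Omega}=Y'(I_{n}-P_{Z})Y/(n-k)$ in place of $\Omega$. The rejection rule is
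\begin{equation}
\text{Reject }H_{0}\text{ if }\hat{t}^{2}>c(\hat{F},\hat{\rho}).\label{eq:test}
\end{equation}

\begin{thm}\label{thm:3}
Let $0<\alpha\le0.1$. Under $H_{0}$, the rejection probability of (\ref{eq:test}) converges to $\alpha$ as $n\to\infty$, uniformly over $\Pi\in\mathbb{R}^{k}$ and the error distributions in Assumption 2.
\end{thm}

\begin{rem}[Scope]
The bound $\alpha\le0.1$ is used for the explicit inequalities in the proof, and we do not know the largest level at which Theorem \ref{thm:1} holds. Theorem \ref{thm:1} allows any $k$, whereas Theorem \ref{thm:3} keeps $k$ fixed as $n$ grows. Uniqueness is asserted only among monotone tests.
\end{rem}

\section{Illustrations}\label{sec:ill}

\subsection{Critical value function}

The function $\eta$ vanishes on $(0,x_{0}]$ and lies in $(0,1/z_{1})$ beyond $x_{0}$. The test therefore never rejects when $kF\le\rho^{2}x_{0}^{2}$. At $\rho=0$ it rejects when $|s|>z$. The proof of Theorem \ref{thm:1} is constructive: after an initial interval, $B$ is extended in steps of length $z_{1}$, and each new value is a quantile of $P_{Q}$.

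\subsection{Confidence sets}

\begin{prop}\label{prop:3}
The set of values $\beta_{0}$ not rejected by (\ref{eq:test}) contains $\hat{\beta}$. It is bounded if $k\hat{F}>x_{0}^{2}$ and unbounded if $k\hat{F}<x_{0}^{2}$.
\end{prop}

The set is thus never empty, unlike the Anderson--Rubin set with $k\ge2$. It is bounded whenever the first stage is significant at level $\alpha$. Unbounded sets cannot be avoided altogether (Dufour, 1997). Table \ref{tab} compares this requirement with the thresholds at which Stock and Yogo (2005) bound the size of the nominal 5\% t-test by 10\%.

\begin{table}[htb]
\caption{First-stage F thresholds at the 5\% level}\label{tab}
\begin{tabular}{l|ccccc}
\hline
 & $k=1$ & $k=2$ & $k=3$ & $k=5$ & $k=10$\\
\hline\hline
Bounded set from (\ref{eq:test}) & 3.84 & 3.00 & 2.60 & 2.21 & 1.83\\
Stock and Yogo (2005) & 16.38 & 19.93 & 22.30 & 26.87 & 38.54\\
\hline
\end{tabular}
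\end{table}

\section{Conclusion}

In the homoskedastic model with one endogenous regressor, the 2SLS t-test admits an exactly similar critical value based on the first-stage F statistic and the null correlation, whatever the number of instruments. It is unique among monotone tests and reduces to the conventional critical value under strong identification. Power comparisons with conditional tests, and the case of several endogenous regressors, are left for future work.

\appendix

\section{Mathematical appendix}\label{app}

\subsection{Proof of Proposition \ref{prop:1}}

We have $\hat{\beta}-\beta_{0}=\sigma(\beta_{0})s/(f\sqrt{\omega_{22}})$ and $\sigma^{2}(\hat{\beta})=\sigma^{2}(\beta_{0})(1-2\rho s/f+s^{2}/f^{2})$. This gives the representation used by Staiger and Stock (1997) and Lee et al.\ (2022), which we write as
\begin{equation}
t^{2}=\frac{s^{2}f^{2}}{w^{2}+(1-\rho^{2})s^{2}}.\label{eq:t}
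\end{equation}
Hence $t^{2}>c(F,\rho)$ if and only if
\begin{equation}
|w|<\eta(f/|\rho|)|s|f.\label{eq:rej}
\end{equation}
Since $|s|=|X-Q|$, this reads $Q<\eta(|X|)|X||X-Q|$. Substituting $x\eta(x)=U(x)/\{x-U(x)\}$ gives the claim.

\subsection{Proof of Proposition \ref{prop:2}}

Given $T$, we have $R/|\rho|\sim N(\tau,I_{k})$ with $\tau=T/|\rho|$. Write $R/|\rho|=re$ with $r>0$ and $\|e\|=1$. The density of $(r,e)$, with respect to Lebesgue measure times the uniform measure, is proportional to $r^{k-1}\exp(-r^{2}/2+r\tau'e)$. Also $w/|\rho|=\tau'e$, which is symmetric under the uniform measure. Thus $(X,Q)$ has conditional density proportional to $|x|^{k-1}e^{-x^{2}/2+xQ}$ with respect to $dx\,\pi_{\tau}(dQ)$, where $\pi_{\tau}$ is the law of $|\tau'e|$ for uniform $e$. For $k=1$, $\pi_{\tau}$ is the point mass at $|\tau|$, and $\tau$ has a density. For $k\ge2$, it has density proportional to $(\|\tau\|^{2}-Q^{2})^{(k-3)/2}$ on $(0,\|\tau\|)$. This proves (i) and the sufficiency in (ii).

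Suppose that $\varphi$ is similar. Since $T$ is complete, $E[\varphi-\alpha|T]=0$ almost surely. Put
\[
\gamma(Q)=\int\{\varphi(x,Q)-\alpha\}|x|^{k-1}e^{-x^{2}/2+xQ}dx=O(e^{Q^{2}}).
\]
For $k=1$ we obtain $\gamma=0$ almost everywhere. For $k\ge2$ we obtain $\int_{0}^{v}\gamma(\sqrt{u})u^{-1/2}(v-u)^{(k-3)/2}du=0$ for almost every $v>0$. Taking Laplace transforms of this convolution gives the same conclusion.

\subsection{Proof of Theorem \ref{thm:1}}

\subsubsection{Notation and preliminary bounds}

Let $\nu=k-1$, $h(x)=|x|^{\nu}e^{-x^{2}/2}$ and $b(Q)=B(Q)-Q$. Let $P_{Q}^{+}$ be $P_{Q}$ conditioned on $X>0$, with density $p_{Q}^{+}$. We use that $e^{v^{2}/2}\Pb(v)$ and $\phi(v)/\Phi(v)$ decrease, while $\phi(v)/\Pb(v)$ increases.

For $v>z_{1}$, define $\psi(v)$ by $\Pb(v)+\Pb(\psi(v))=\alpha$. Define $z_{-}$ and $z_{+}$ by
\[
z_{+}=\sqrt{z_{-}^{2}+1},\qquad\Pb(z_{-})+\Pb(z_{+})=\alpha.
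\]
Then $z_{1}<z_{-}<z<z_{+}=\psi(z_{-})$, and
\begin{equation}
z_{-}>1.5,\qquad z_{+}^{2}>3.25,\qquad z_{-}<\tfrac{11}{9}z_{1},\qquad z_{1}>0.68z_{+}.\label{eq:const}
\end{equation}
The first two follow from $\Pb(1.5)+\Pb(\sqrt{3.25})>0.102$. For the third, $\Pb(z_{+})\le e^{-1/2}\Pb(z_{-})$ gives
\[
0.475>\log\frac{\alpha}{\Pb(z_{-})}\ge\frac{z_{1}\phi(z_{1})}{\Pb(z_{1})}\left(\frac{z_{-}}{z_{1}}-1\right)\ge2.2\left(\frac{z_{-}}{z_{1}}-1\right),
\]
because $z_{1}>1.28$. The fourth then follows from $z_{+}<1.202z_{-}$.

For $0<y<Q$, write $\bar{y}=(y^{2}+2\nu y/Q)^{1/2}$.

\begin{lem}\label{lem:1}
Let $Q>0$ and $\mu=\nu/Q$.
\begin{description}
\item[(i)] $P_{Q}\{X>x\}\ge\Pb(x-Q)$ for $x>0$.
\item[(ii)] If $P_{Q}\{X>x\}\le\alpha$, then $x\ge Q+z_{1}$ and $x(x-Q)\ge\nu$.
\item[(iii)] Let $b,v>0$. If $P_{Q}\{X>Q+b\}\ge\Pb(v)$, or if $\nu\ge1$ and $P_{Q}^{+}\{X>Q+b\}\ge\Pb(v)$, then $b^{2}-2\mu b\le v^{2}$.
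\item[(iv)] For $0<y<Q$, $P_{Q}^{+}\{X<Q-y\}\le\Pb(\bar{y})$ and $p_{Q}^{+}(Q-y)\le\phi(\bar{y})/\Phi(Q)$.
\item[(v)] For $0<m\le y<Q$, $P_{Q}\{X>Q+m\}+P_{Q}\{X<Q-y\}\ge\Pb(m)+\Pb(y)$.
\item[(vi)] If $P_{Q}^{+}\{X>x\}=\Pb(\zeta)$, then $p_{Q}^{+}(x)\ge\phi(\zeta)$.
\item[(vii)] For $r\ge x_{0}$, $P_{Q}\{X<-r\}\le\alpha P_{Q}\{X<0\}\le\alpha/2$.
\end{description}
\end{lem}

\begin{proof}
(i) Given $|X|=r$, the probability of $X>x$ is $\mathbb{I}\{r>x\}/(1+e^{-2Qr})$. This is nondecreasing in $r$ and free of $\nu$, and $|X|$ is stochastically increasing in $\nu$.

(ii) Since $P_{Q}\{X>0\}\ge1/2$, we have $x>0$, and the first claim follows from (i). Let $m\ge Q$ solve $m(m-Q)=\nu$. For $0<v<m$, the log ratio of the densities at $m+v$ and $m-v$ is $\nu\log\frac{m+v}{m-v}-2\nu v/m\ge0$. Hence $P_{Q}\{X>m\}\ge1/4>\alpha$, and $x>m$.

(iii) and (iv) The density of $X-Q$ at $u$ is $|1+u/Q|^{\nu}\phi(u)$ divided by a constant, which is at least one by Jensen's inequality. Under $P_{Q}^{+}$ the density is restricted to $u>-Q$, and the constant is at least one for $\nu\ge1$ and equals $\Phi(Q)$ for $\nu=0$. Use $(1+u/Q)^{\nu}\le e^{\mu u}$ for $u>-Q$. The probability in (iii) is at most $e^{\mu^{2}/2}\Pb(b-\mu)$, which is less than $\Pb(v)$ if $b-\mu>(v^{2}+\mu^{2})^{1/2}$. For $\nu\ge1$, the probability in (iv) is at most $e^{\mu^{2}/2}\Pb(y+\mu)\le\Pb(\bar{y})$. For $\nu=0$ it is $\{\Pb(y)-\Pb(Q)\}/\Phi(Q)\le\Pb(y)$. The density bound follows from $\phi(y)e^{-\mu y}=\phi(\bar{y})$.

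(v) Let $\xi\sim N(0,1)$ and $\Delta=\mathbb{I}\{\xi\notin[-y,m]\}-\Pb(m)-\Pb(y)$. Let $\ell$ be the chord of the convex function $|Q+\xi|^{\nu}$ through $-y$ and $m$. It has slope $\ell'\ge0$, and $E[|Q+\xi|^{\nu}\Delta]\ge E[\ell(\xi)\Delta]=\ell'\{\phi(m)-\phi(y)\}\ge0$.

(vi) With $\gamma=-(\log p_{Q}^{+})'(x)$, concavity of $\log p_{Q}^{+}(x)+x^{2}/2$ gives $p_{Q}^{+}(x+u)\le p_{Q}^{+}(x)\phi(\gamma+u)/\phi(\gamma)$. Integrate over $u>0$ if $\gamma\ge\zeta$, and over $u<0$ otherwise.

(vii) Given $X<0$, $|X|$ has density proportional to $h(r)e^{-Qr}$, so it is stochastically smaller than a $\chi_{k}$ variable.
\end{proof}

The second event in (\ref{eq:E}) has a negative part and a positive part. We denote the positive part by
\[
H(Q)=\{x\in(0,Q):B(q(x,Q))<x\}.
\]
For $x=Q-y\in(0,Q)$ and $q=q(x,Q)$, we have
\begin{equation}
\frac{1}{q}=\frac{2}{x}-\frac{1}{Q},\qquad x-q=\frac{y(Q-y)}{Q+y}<\min\left\{ y,\frac{Q}{5}\right\} ,\qquad\frac{x-q}{q}=\frac{y}{Q}.\label{eq:geom}
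\end{equation}
Any solution of (\ref{eq:E}) satisfies the bounds in Lemma \ref{lem:1}(ii). Thus $x\in H(Q)$ implies $x-q>z_{1}$ and $x(x-q)>\nu$. It follows that $H(Q)$ depends only on the values of $B$ on $(0,Q-z_{1})$, and that it is empty for
\[
Q\le Q_{1}=\max\{5z_{1},\sqrt{5\nu}\}.
\]

\subsubsection{Construction on $(0,Q_{1}]$}

Suppose that $B$ is positive, nondecreasing and 1-Lipschitz. For $r>0$, the partial derivatives of $q(-r,Q)=Qr/(2Q+r)$ in $r$ and $Q$ are $2\theta^{2}$ and $(1-2\theta)^{2}$, where $\theta=Q/(2Q+r)<1/2$. Hence $r-B(q(-r,Q))$ increases in $r$ with slope at least $1/2$, and has a unique zero $A(Q)$. The negative part of the second event in (\ref{eq:E}) is $(-\infty,-A(Q))$. At points of differentiability, with $q=q(-A(Q),Q)$,
\begin{equation}
0\le A'(Q)=\frac{(1-2\theta)^{2}B'(q)}{1-2\theta^{2}B'(q)}\le B'(q).\label{eq:Ap}
\end{equation}

Fix a small $\varepsilon>0$, and set $B=x_{\varepsilon}$ on $[0,\varepsilon]$, where $P_{\varepsilon}\{|X|>x_{\varepsilon}\}=\alpha$. Note that $x_{\varepsilon}\downarrow x_{0}$ as $\varepsilon\downarrow0$. We extend $B$ to $[0,Q_{1}]$ as a continuous, piecewise $C^{1}$ function with $0\le B'\le1$, such that for $Q\ge\varepsilon$,
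\begin{equation}
\int e(x)h(x)e^{Qx}dx=0,\qquad e(x)=\alpha-\mathbb{I}\{x\notin[-A(Q),B(Q)]\}.\label{eq:E1}
\end{equation}
Suppose that this has been done up to $Q_{0}\ge\varepsilon$, and provisionally extend $B$ by a constant. For $Q\in[\varepsilon,Q_{1}]$,
\[
Q-q(-A,Q)=\frac{2Q^{2}}{2Q+A}\ge\delta=\frac{2\varepsilon^{2}}{3Q_{1}+x_{\varepsilon}}.
\]
So $A$ is determined up to $Q_{0}+\delta$ by the known values of $B$. By Lemma \ref{lem:1}(vii), (\ref{eq:E1}) then determines $B$ up to $Q_{0}+\delta$. It remains to check that $0\le B'\le1$ there.

Let $D(Q)=-\int xe(x)h(x)e^{Qx}dx$. Differentiating (\ref{eq:E1}) gives
\begin{equation}
h(B)e^{QB}B'+h(A)e^{-QA}A'=D.\label{eq:D}
\end{equation}
Differentiating $D$ and using (\ref{eq:E1}) and (\ref{eq:D}) gives
\begin{equation}
D'=J-AD+(A+B)h(A)e^{-QA}A',\quad J=\int(B-x)(x+A)e(x)h(x)e^{Qx}dx.\label{eq:Dp}
\end{equation}
The integrand of $J$ is nonnegative, so $J>0$. Also $D(\varepsilon)>0$, because at $Q=\varepsilon$ the function $e$ is even and $x\tanh(\varepsilon x)$ increases in $|x|$. Since $A$ is nondecreasing, (\ref{eq:Dp}) implies $D>0$ and
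\[
D(q)\le D(Q)e^{(Q-q)A(Q)}\qquad\text{for }\varepsilon\le q\le Q.
\]
Take $q=q(-A,Q)$, so that $B(q)=A$. If $q<\varepsilon$, then $A'=0$. If $q>\varepsilon$, then (\ref{eq:Ap}) and (\ref{eq:D}) at $q$ give $A'\le D(q)e^{-qA}/h(A)$. In both cases $h(A)e^{-QA}A'\le D(Q)e^{-2qA}$, and therefore
\begin{equation}
h(B)e^{QB}B'\ge(1-e^{-2qA})D(Q)>0.\label{eq:Bp}
\end{equation}
In particular $A\le B$.

For the upper bound, $(he^{Qx})'=(\nu/x+Q-x)he^{Qx}$ yields
\[
D=h(B)e^{QB}-h(A)e^{-QA}-\nu\int\left(\frac{1}{x}-\gamma\right)e(x)h(x)e^{Qx}dx
\]
for any constant $\gamma$, the last term being absent if $\nu=0$. Take $\gamma=\tanh(QB)/B$, and write $e=e_{0}-\mathbb{I}_{[-B,-A)}$ with $e_{0}=\alpha-\mathbb{I}\{|x|>B\}$. The contribution of $-\mathbb{I}_{[-B,-A)}$ to the integral is nonnegative. That of $e_{0}$ is
\[
2\int_{0}^{\infty}\left\{ \frac{\tanh(Qx)}{x}-\gamma\right\} e_{0}(x)h(x)\cosh(Qx)dx\ge0,
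\]
since $\tanh(Qx)/x$ decreases. Thus $D\le h(B)e^{QB}$, and $B'\le1$ by (\ref{eq:D}). Finitely many steps reach $Q_{1}$.

Now let $\varepsilon\downarrow0$. On $[\varepsilon,Q_{1}]$, $A$ and $B$ lie between $x_{0}$ and a constant, and $J$ is bounded away from zero, uniformly in $\varepsilon$. By (\ref{eq:Dp}), $D(Q)$ is at least a fixed positive multiple of $Q-\varepsilon$. By (\ref{eq:Bp}), $B'$ is then bounded away from zero on compact subsets of $(0,Q_{1}]$, uniformly in small $\varepsilon$. The Arzel\`a--Ascoli theorem gives a strictly increasing, 1-Lipschitz limit $B$ on $[0,Q_{1}]$ with $B(0)=x_{0}$.

From now on, $A(Q)$ denotes, for every $Q>0$, the zero associated with this limit extended by a constant beyond $Q_{1}$. It is the limit of the approximating zeros. Hence it is nondecreasing and 1-Lipschitz, and $x_{0}\le A\le B(Q_{1})$. On $(0,Q_{1}]$, where $H(Q)$ is empty, we have
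\begin{gather}
P_{Q}\{X>B(Q)\}+P_{Q}\{X<-A(Q)\}+P_{Q}(H(Q))=\alpha,\label{eq:E2}\\
b(Q)^{2}-2\nu b(Q)/Q\le z_{+}^{2}.\label{eq:U}
\end{gather}
The second line follows from Lemma \ref{lem:1}(iii) and (vii), as $\alpha/2>\Pb(z_{+})$.

\subsubsection{Bounds beyond $Q_{1}$}

Dividing (\ref{eq:E2}) by $P_{Q}\{X>0\}$, we can write it as
\begin{equation}
P_{Q}^{+}\{X>B(Q)\}+P_{Q}^{+}(H(Q))=a(Q),\qquad a(Q)=\alpha+\frac{N(Q)}{\int_{0}^{\infty}h(x)e^{Qx}dx},\label{eq:E3}
\end{equation}
where $N(Q)=\int_{0}^{\infty}(\alpha-\mathbb{I}\{r>A(Q)\})h(r)e^{-Qr}dr$. By Lemma \ref{lem:1}(vii), $N\ge0$. For $Q\ge Q_{1}$, we have $r^{\nu}e^{-Qr}\le Q^{\nu}$ for all $r>0$, since $\nu\le Q^{2}$. Hence $N\le\alpha Q^{\nu}\sqrt{\pi/2}$ and, as $A'\le1$, $N'\le2Q^{\nu}$ almost everywhere. The denominator in (\ref{eq:E3}) is increasing and is at least $Q^{\nu}e^{Q^{2}/2}\sqrt{\pi/2}$. Since $Q_{1}>3.4z_{+}$, we obtain
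\begin{equation}
\alpha\le a(Q)<0.11,\qquad a'(Q)\le2e^{-Q^{2}/2}<10^{-6}\phi(z_{+})\qquad(Q\ge Q_{1}).\label{eq:a}
\end{equation}

The next two lemmas bound $B$ in terms of $H$, and $H$ in terms of earlier values of $B$.

\begin{lem}\label{lem:2}
Let $Q\ge Q_{1}$ and $v\in[z_{-},z]$. If every $Q-y\in H(Q)$ has $\bar{y}\ge v$, then (\ref{eq:E2}) has a unique solution $B(Q)$, and $b(Q)^{2}-2\nu b(Q)/Q\le\psi(v)^{2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:1}(iv), $P_{Q}^{+}(H(Q))\le\Pb(v)$. So (\ref{eq:E3}) is uniquely solvable, and $P_{Q}^{+}\{X>B(Q)\}\ge\Pb(\psi(v))$. If $\nu=0$, the last two events in (\ref{eq:E2}) are disjoint subsets of $(-\infty,Q-v]$, so also $P_{Q}\{X>B(Q)\}\ge\Pb(\psi(v))$. Apply Lemma \ref{lem:1}(iii).
\end{proof}

\begin{lem}\label{lem:3}
If (\ref{eq:E2}) and (\ref{eq:U}) hold on $(0,Q-z_{1})$, then every $Q-y\in H(Q)$ has $\bar{y}\ge z_{-}$.
\end{lem}

\begin{proof}
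Suppose that $x=Q-y\in H(Q)$ has $\bar{y}<z_{-}$. Put $q=q(x,Q)$, $m=x-q$ and $\kappa=y/Q=m/q$. Then $z_{1}\le b(q)<m<y<z_{-}$. We will contradict (\ref{eq:E2}) at $q$.

Let $\Theta(\kappa)=\{(1+\kappa)/(1-\kappa)\}^{2}$, and put
\[
\bar{\kappa}=\frac{z_{-}-m}{z_{-}+m},\qquad\bar{Q}=\frac{m}{\bar{\kappa}}.
\]
By (\ref{eq:const}), $\bar{\kappa}<0.1$ and $\bar{Q}>6.8z_{+}$. By (\ref{eq:geom}), the inequality $\bar{y}<z_{-}$ reads
\begin{equation}
2\nu\kappa/m^{2}<\Theta(\bar{\kappa})-\Theta(\kappa).\label{eq:viol}
\end{equation}
In particular $\kappa<\bar{\kappa}$ and $\bar{Q}<q$. The concave function $u(\bar{Q}-u)/(\bar{Q}+u)$ exceeds $z_{+}$ at $u=\bar{Q}/4$ and at $u=\bar{Q}/2$. Let $u_{1}\in(z_{+},\bar{Q}/4)$ be the first point at which it equals $z_{+}$.

\emph{Step 1: $q-u\in H(q)$ for $u\in(u_{1},\bar{Q}/2]$.} Write $u=\varrho m$ and $r=\varrho\bar{\kappa}=u/\bar{Q}$, so that $\varrho>1$. By (\ref{eq:geom}) and by (\ref{eq:U}) at the point $q(q-u,q)$, it suffices to show that
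\begin{equation}
u^{2}/\Theta(\varrho\kappa)-2\nu\varrho\kappa>z_{+}^{2}.\label{eq:hole}
\end{equation}
The choice of $u$ gives $u^{2}/\Theta(r)>z_{+}^{2}>z_{-}^{2}=m^{2}\Theta(\bar{\kappa})$. Hence $\varrho^{2}>\Theta(r)\Theta(\bar{\kappa})$, and
\[
\frac{\varrho^{2}(1-r)}{(1+r)^{3}}>\frac{\Theta(\bar{\kappa})}{1-r^{2}}\ge\frac{\Theta(\bar{\kappa})}{1-\bar{\kappa}^{2}}=\frac{\Theta'(\bar{\kappa})}{4}.
\]
Both $\Theta$ and $1/\Theta$ are convex, and $(1/\Theta)'(r)=-4(1-r)/(1+r)^{3}$. Together with (\ref{eq:viol}), this gives
\[
\varrho\left\{ \frac{1}{\Theta(\varrho\kappa)}-\frac{1}{\Theta(r)}\right\} \ge\frac{4\varrho^{2}(1-r)}{(1+r)^{3}}(\bar{\kappa}-\kappa)\ge\Theta'(\bar{\kappa})(\bar{\kappa}-\kappa)\ge\frac{2\nu\kappa}{m^{2}}.
\]
Multiplying by $\varrho m^{2}$ shows that the left side of (\ref{eq:hole}) is at least $u^{2}/\Theta(r)>z_{+}^{2}$.

\emph{Step 2: reduction to a normal inequality.} By Step 1 and Lemma \ref{lem:1}(i) and (v), the left side of (\ref{eq:E2}) at $q$ is at least $\Pb(m)+\Pb(u_{1})-\Pb(\bar{Q}/2)$. Since $\alpha=\Pb(z_{-})+\Pb(z_{+})$, we reach a contradiction if
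\begin{equation}
\int_{m}^{z_{-}}\phi>\int_{z_{+}}^{u_{1}}\phi+\Pb(\bar{Q}/2).\label{eq:key}
\end{equation}

\emph{Step 3: proof of (\ref{eq:key}).} Let $G(v)=v^{2}\phi(v)$ and $\bar{m}=(m+z_{-})/2=z_{-}/(1+\bar{\kappa})$. Since $\phi$ is convex on $[1,\infty)$,
\[
\int_{m}^{z_{-}}\phi\ge(z_{-}-m)\phi(\bar{m})=\frac{2(1-\bar{\kappa})G(\bar{m})}{\bar{Q}}.
\]
With $v=(1+\bar{\kappa})^{-2}$, we have $-\log v\le(1-v)/\sqrt{v}\le1.1(1-v)\le z_{-}^{2}(1-v)/2$. This is the statement $G(\bar{m})\ge G(z_{-})$. Also $G(z_{-})/G(z_{+})=e^{1/2}z_{-}^{2}/(z_{-}^{2}+1)>1.14$. Hence the left side of (\ref{eq:key}) exceeds $2.05G(z_{+})/\bar{Q}$.

For $u\in[z_{+},u_{1}]$, put $r=(u-z_{+})/(u+z_{+})\in[0,1/4]$ and $\epsilon(u)=r/u$. Then
\[
\epsilon(z_{+})=0,\qquad\epsilon(u_{1})=\frac{1}{\bar{Q}},\qquad\epsilon'(u)=\frac{1-2r-r^{2}}{2u^{2}}.
\]
On $[0,1/4]$, we have $\log\Theta(r)\le4r+r^{2}/2$, $\Theta(r)-1\ge4r+8r^{2}$ and $-\log(1-2r-r^{2})\le2r+7r^{2}$. As $u^{2}=z_{+}^{2}\Theta(r)$ and $z_{+}^{2}/2>1.6$,
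\[
\log\frac{G(u)}{G(z_{+})}\le\log\Theta(r)-1.6\{\Theta(r)-1\}\le-2.4r-12r^{2}\le\log(1-2r-r^{2}).
\]
Thus $\phi(u)\le2G(z_{+})\epsilon'(u)$, and $\int_{z_{+}}^{u_{1}}\phi\le2G(z_{+})/\bar{Q}$. Finally,
\[
\bar{Q}\Pb(\bar{Q}/2)\le2\phi(3.4z_{+})<2e^{-17}\phi(z_{+})<0.05G(z_{+}).
\]
These three bounds give (\ref{eq:key}).
\end{proof}

Since $H(Q)$ depends only on the values of $B$ on $(0,Q-z_{1})$, Lemma \ref{lem:3} and Lemma \ref{lem:2} with $v=z_{-}$ extend $B$ from $(0,Q_{1}]$ to $(0,\infty)$ in steps of length $z_{1}$. Equations (\ref{eq:E2}) and (\ref{eq:U}) hold throughout.

\subsubsection{Monotonicity beyond $Q_{1}$}

Suppose that $B$ is strictly increasing on $(0,Q_{0}]$ with $Q_{0}\ge Q_{1}$. We extend this to $(0,Q_{0}+z_{1}]$. By the first identity in (\ref{eq:geom}), $H(Q)$ increases with $Q$ on this range. Hence (\ref{eq:E3}) gives $\limsup_{Q'\uparrow Q}B(Q')\le B(Q)$. It therefore suffices to show, for each $Q\in[Q_{0},Q_{0}+z_{1})$, that $B(Q')>B(Q)$ for all $Q'>Q$ close enough to $Q$.

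Fix such a $Q$, and write $p=p_{Q}^{+}$, $a=a(Q)$ and $B=B(Q)$. Let $L=Q-y$ be the supremum of $H(Q)\cup\{Q/2\}$. Set $\varsigma=L^{2}/(2Q^{2})$ if $L>Q/2$, and $\varsigma=0$ otherwise.

If $L>Q/2$, define $L'$ by $2/L'-1/Q'=2/L-1/Q$. Any $x'\in(L,L')$ has $q(x',Q')<q(x,Q)$ for all $x\in H(Q)$ close enough to $L$. Hence $(L,L')\subset H(Q')$. Also $L'-L=\varsigma(Q'-Q)+o(Q'-Q)$. Since $P_{Q}^{+}$ is an exponential family in $Q$, in both cases
\begin{equation}
P_{Q'}^{+}\{X>B\}+P_{Q'}^{+}(H(Q'))\ge a+\{C_{0}+\varsigma p(L)\}(Q'-Q)+o(Q'-Q),\label{eq:dini}
\end{equation}
where $C_{0}$ is the covariance under $P_{Q}^{+}$ of $X$ and the indicator of $(B,\infty)\cup H(Q)$.

By Lemma \ref{lem:3}, or by $Q/2>z_{-}$, we have $\bar{y}\ge z_{-}$. Lemma \ref{lem:1}(iv) gives $P_{Q}^{+}\{X<L\}\le\Pb(z_{-})$. Define $B^{*}\ge B$ by
\[
P_{Q}^{+}\{X>B^{*}\}=a-P_{Q}^{+}\{X<L\}\in[\Pb(z_{+}),0.11].
\]
By Lemma \ref{lem:1}(vi), $p(B^{*})\ge\phi(z_{+})$.

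Let $M$ be the mean of $p$. Then $M\ge Q>L$, because $p(x)/\phi(x-Q)$ is nondecreasing on $\mathbb{R}$. A log-concave variable exceeds its mean with probability at least $1/e$ (Gr\"unbaum, 1960; Lov\'asz and Vempala, 2007), so $M\le B$. Enlarging $H(Q)$ to $(0,L)$ and shrinking $(B,\infty)$ to $(B^{*},\infty)$ can therefore only reduce the covariance. That is,
\[
C_{0}\ge C^{*}=\int_{0}^{\infty}x\Delta(x)p(x)dx,\qquad\Delta=\mathbb{I}\{x\notin[L,B^{*}]\}-a,\qquad\int_{0}^{\infty}\Delta p=0.
\]
The function $-p'/p=x-Q-\nu/x$ is concave. Its chord through $L$ and $B^{*}$ has slope $\gamma=1+\nu/(LB^{*})\in[1,1.4]$. Comparing the function with its chord gives
\[
\gamma C^{*}\ge-\int_{0}^{\infty}\Delta p'=p(B^{*})-p(L)+(1-a)p(0+)\ge\phi(z_{+})-p(L).
\]
Consequently,
\begin{equation}
C_{0}+\varsigma p(L)\ge\gamma^{-1}\{\phi(z_{+})-(1-\varsigma)p(L)\}.\label{eq:C0}
\end{equation}

We claim that $(1-\varsigma)\phi(\bar{y})\le0.981\phi(z_{+})$. If $L=Q/2$, this holds because $\bar{y}\ge1.7z_{+}$. Otherwise (\ref{eq:geom}) gives $y(Q-y)/(Q+y)\ge z_{1}$, so that $L/Q\ge2z_{1}/(y+z_{1})$ and
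\[
\varsigma\ge\varsigma_{0}(\bar{y})=\frac{2z_{1}^{2}}{(\bar{y}+z_{1})^{2}}.
\]
For $v\ge z_{-}$, the logarithmic derivative of $\{1-\varsigma_{0}(v)\}\phi(v)$ is at most $2/(v+z_{1})-v<0$. By (\ref{eq:const}), $\varsigma_{0}(z_{-})>0.405$. The claim follows from $0.595\phi(z_{-})=0.595e^{1/2}\phi(z_{+})<0.981\phi(z_{+})$.

By Lemma \ref{lem:1}(iv), $(1-\varsigma)p(L)<0.99\phi(z_{+})$. So the right side of (\ref{eq:C0}) exceeds $0.007\phi(z_{+})$. In view of (\ref{eq:a}), the left side of (\ref{eq:dini}) exceeds $a(Q')$ for $Q'$ close to $Q$. By (\ref{eq:E3}), $B(Q')>B(Q)$. Induction shows that $B$ is strictly increasing on $(0,\infty)$.

\subsubsection{Completion of the proof}

For $q\ge Q_{1}$, (\ref{eq:U}) gives $b(q)\le z_{+}+2\nu/q<q$, that is, $B(q)<2q$. If $r>0$ and $q=q(-r,Q)>Q_{1}$, then $r>2q$, so $r>B(q)$ and $r>A(Q)$. If $q\le Q_{1}$, then $B(q)<r$ is equivalent to $r>A(Q)$ by the definition of $A$. So the negative part of the second event in (\ref{eq:E}) is $(-\infty,-A(Q))$ for every $Q$, and (\ref{eq:E2}) is (\ref{eq:E}).

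Since $B$ is strictly increasing and $B(q)\ge q+z_{1}$, the function $U$ is continuous and $U(x)\le\max\{x-z_{1},0\}$. Hence $\eta$ is continuous. Moreover, $U(x)>q$ if and only if $B(q+)<x$, and $B$ has at most countably many jumps. By (\ref{eq:E}), $P_{Q}\{U(|X|)>q(X,Q)\}=\alpha$ for all but countably many $Q$. Propositions \ref{prop:1} and \ref{prop:2} give the result for $\rho\neq0$.

If $\rho=0$, then $w=f$, and (\ref{eq:rej}) becomes $|s|>z$. In this case $S$ and $R$ are independent, so $s\sim N(0,1)$.

\subsection{Proof of Theorem \ref{thm:2}}

\subsubsection{Proof of (i)}

It suffices to show that $b(Q)\to z$, since then $x-U(x)\to z$. Fix $v_{1}\in(z_{-},z)$, and let
\[
v(Q)=\min\{v_{1},\ z_{-}+\delta\log\max(1,Q/Q_{0})\}.
\]
We claim that, for $\delta>0$ small and then $Q_{0}$ large, every $Q-y\in H(Q)$ has $\bar{y}\ge v(Q)$.

For $Q\le Q_{0}$ this is Lemma \ref{lem:3}. Let $Q>Q_{0}$, assume the claim on $(0,Q-z_{1})$, and suppose that $x=Q-y\in H(Q)$ has $\bar{y}<v=v(Q)$. The remainders below are uniform in $v\in[z_{-},v_{1}]$ and $\delta\le1$. The point $q=q(x,Q)$ lies in $(Q-2z,Q-z_{1})$, and (\ref{eq:geom}) gives
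\[
b(q)<x-q\le m=v-\frac{2v^{2}+\nu}{Q}+O(Q^{-2}).
\]
For $u\in(0,q/2]$, let $q_{u}=q(q-u,q)\ge q/3$. Then $q-u\in H(q)$ if and only if $u(q-u)/(q+u)>b(q_{u})$.

For $u\in[z_{+}+2,q/2]$ and large $Q_{0}$, this inequality holds: by concavity the left side is at least $z_{+}+1$, and by (\ref{eq:U}) the right side is smaller. For $u\le z_{+}+2$, we have $Q-q_{u}=O(1)$. The induction hypothesis and Lemma \ref{lem:2} then give
\[
b(q_{u})\le\psi(v)+\frac{\nu+K\delta}{Q}+O(Q^{-2}),
\]
where $K$ depends only on $\alpha$, because $\psi$ is Lipschitz on $[z_{-},z]$. Hence $q-u\in H(q)$ for all $u\in(u_{1},q/2]$, where
\[
u_{1}=\psi(v)+\frac{2\psi(v)^{2}+\nu+K\delta}{Q}+O(Q^{-2}).
\]
By (\ref{eq:E2}) at $q$ and Lemma \ref{lem:1}(i) and (v),
\begin{align*}
\alpha & \ge\Pb(m)+\Pb(u_{1})-\Pb(q/2)\\
 & =\alpha+\frac{(2v^{2}+\nu)\phi(v)-\{2\psi(v)^{2}+\nu+K\delta\}\phi(\psi(v))}{Q}+O(Q^{-2}).
\end{align*}
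Both $\phi(v)$ and $v^{2}\phi(v)$ decrease for $v>\sqrt{2}$, and $\sqrt{2}<v\le v_{1}<z<\psi(v)$. For small $\delta$, the numerator is therefore bounded below by a positive constant. This is a contradiction for large $Q_{0}$, and the claim follows.

Lemma \ref{lem:2} now gives $\limsup b(Q)\le\psi(v_{1})$. Suppose that $b(q)<v_{2}$ along a sequence $q\to\infty$, for some $v_{2}<v_{1}$. Put $x=q+v_{2}$, and define $Q$ by $1/Q=2/x-1/q$. Then $x\in H(Q)$, and the corresponding $\bar{y}$ tends to $v_{2}$, contrary to the claim. So $\liminf b(Q)\ge v_{1}$. Letting $v_{1}\uparrow z$ completes the proof.

\subsubsection{Proof of (ii)}

Let $\tilde{U}$ correspond to $\tilde{c}$, and let $\tilde{B}(q)=\inf\{x:\tilde{U}(x)>q\}$. The function $\tilde{B}$ is nondecreasing, with values in $(0,\infty]$. By Fubini's theorem, the set of $(x,Q)$ with $\tilde{B}(q(x,Q))=|x|$ is null. Propositions \ref{prop:1} and \ref{prop:2} thus show that $\tilde{B}$ satisfies (\ref{eq:E}) for almost every $Q$. In particular it obeys the bounds in Lemma \ref{lem:1}(ii), and both $\tilde{B}$ and $B$ are at least $r_{0}=z_{1}$. It suffices to prove $\tilde{B}=B$ almost everywhere, because then $\tilde{U}=U$ by monotonicity of $\tilde{U}$ and continuity of $U$.

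Let $I(x)=\int_{x}^{\infty}h$ and $d(Q)=|I(\tilde{B}(Q))-I(B(Q))|$. For almost every $Q\le Q_{1}$, subtracting the two equations gives
\begin{equation}
\int_{B(Q)}^{\tilde{B}(Q)}h(x)e^{Qx}dx=\int_{r_{0}}^{\infty}h(r)e^{-Qr}\big[\mathbb{I}\{\tilde{B}(q_{r})<r\}-\mathbb{I}\{r>A\}\big]dr,\label{eq:diff}
\end{equation}
where $1/q_{r}=1/Q+2/r$ and $A=A(Q)$. Let $d^{*}(Q)$ be the essential supremum of $d(q)$ over $1/Q<1/q\le1/Q+2/r_{0}$.

If the two indicators differ, then $r$ lies between $B(q_{r})$ and $\tilde{B}(q_{r})$. For almost every such $r$, therefore, $|I(r)-I(B(q_{r}))|\le d^{*}(Q)$. Since $B$ is 1-Lipschitz on $(0,Q_{1}]$,
\[
|B(q_{r})-A|\le|q_{r}-q_{A}|\le2Q^{2}\left|\frac{1}{r}-\frac{1}{A}\right|.
\]
As $A$ stays in a compact subset of $(0,\infty)$, $|1/r-1/A|$ is at most a constant times $|I(r)-I(A)|$ for $r\ge r_{0}$. Since $h$ is bounded, there is a constant $K$ such that $(1-KQ^{2})|I(r)-I(A)|\le d^{*}(Q)$ for these $r$.

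The integrand on the right of (\ref{eq:diff}) is nonnegative for $r<A$ and nonpositive for $r>A$. Hence, for almost every small $Q$,
\[
d(Q)\le\frac{e^{-r_{0}Q}}{1-KQ^{2}}d^{*}(Q)\le e^{-r_{0}Q/2}d^{*}(Q).
\]
Iterating this inequality gives, for every $J$,
\[
d(Q)\le I(0)\exp\left\{ -\frac{r_{0}}{2}\sum_{j=0}^{J}\frac{1}{1/Q+2j/r_{0}}\right\} .
\]
The series diverges, so $d=0$ almost everywhere near zero.

Now suppose that $\tilde{B}=B$ almost everywhere on $(0,Q_{0})$, and let $Q\in(Q_{0},Q_{0}+\delta)$ with $\delta\le z_{1}$ small. The two versions of $H(Q)$ agree up to a null set. So do the negative parts, at points $-r$ with $q_{r}<Q_{0}$. The remaining points have $r\ge2Q_{0}^{2}/\delta>B(Q_{0}+z_{1})$, so they belong to the negative part for $B$. Equation (\ref{eq:E}) then forces $\tilde{B}\le B$ almost everywhere on $(Q_{0},Q_{0}+\delta)$. Almost all of those points thus belong to the negative part for $\tilde{B}$ as well, and (\ref{eq:E}) gives equality. Hence the interval of agreement has no finite right endpoint.

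\subsection{Proof of Theorem \ref{thm:3}}

Take any sequence of null distributions. After passing to a subsequence, $\Omega_{n}$ converges to a positive definite matrix, and either $\lambda_{n}$ converges or $\|\lambda_{n}\|\to\infty$. Under Assumption 2, $\hat{\Omega}-\Omega_{n}\overset{p}{\to}0$. By the Lindeberg central limit theorem, $(S,R-\lambda_{n})$ converges to the normal law that it has under Assumption 1 with the limiting variance.

If $\lambda_{n}$ converges, then by (\ref{eq:t}) and Theorem \ref{thm:2}(i), $\hat{t}^{2}-c(\hat{F},\hat{\rho})$ converges in distribution to $t^{2}-c(F,\rho)$ under Assumption 1. This limit has no atom at zero. For $\rho=0$, the event in question is $|s|=z$. For $\rho\neq0$, it is $U(|X|)=q(X,Q)$, which has probability zero because $(X,Q)$ has a density and each $x$ allows at most two values of $Q$. Theorem \ref{thm:1} gives the limit $\alpha$.

If $\|\lambda_{n}\|\to\infty$, then $R/\|R\|-\lambda_{n}/\|\lambda_{n}\|\overset{p}{\to}0$, so $s\overset{d}{\to}N(0,1)$. By (\ref{eq:t}), $\hat{t}^{2}=s^{2}+o_{p}(1)$, and by Theorem \ref{thm:2}(i), $c(\hat{F},\hat{\rho})\overset{p}{\to}z^{2}$. The limit is again $\alpha$.

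\subsection{Proof of Proposition \ref{prop:3}}

Use (\ref{eq:rej}) with $\hat{\Omega}$ in place of $\Omega$. At $\beta_{0}=\hat{\beta}$ we have $s=0$, so the test does not reject. As $\beta_{0}\to\pm\infty$, $f$ is fixed, $\rho\to\mp1$ and $s\to\mp f$. Hence $w\to0$. If $f>x_{0}$, the right side of (\ref{eq:rej}) tends to $\eta(f)f^{2}>0$, and all large $|\beta_{0}|$ are rejected. If $f<x_{0}$, it is eventually zero, and no large $|\beta_{0}|$ is rejected.

\begin{thebibliography}{99}
\bibitem{AR} Anderson, T. W. and H. Rubin (1949). Estimation of the parameters of a single equation in a complete system of stochastic equations. \emph{Annals of Mathematical Statistics} 20, 46--63.
\bibitem{AMS} Andrews, D. W. K., M. J. Moreira and J. H. Stock (2007). Performance of conditional Wald tests in IV regression with weak instruments. \emph{Journal of Econometrics} 139, 116--132.
\bibitem{ASS} Andrews, I., J. H. Stock and L. Sun (2019). Weak instruments in instrumental variables regression: Theory and practice. \emph{Annual Review of Economics} 11, 727--753.
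\bibitem{Du} Dufour, J.-M. (1997). Some impossibility theorems in econometrics with applications to structural and dynamic models. \emph{Econometrica} 65, 1365--1387.
\bibitem{Gr} Gr\"unbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics} 10, 1257--1261.
\bibitem{Kl} Kleibergen, F. (2002). Pivotal statistics for testing structural parameters in instrumental variables regression. \emph{Econometrica} 70, 1781--1803.
\bibitem{LMMP} Lee, D. S., J. McCrary, M. J. Moreira and J. Porter (2022). Valid t-ratio inference for IV. \emph{American Economic Review} 112, 3260--3290.
\bibitem{LMMPYa} Lee, D. S., J. McCrary, M. J. Moreira, J. Porter and L. Yap (2023a). What to do when you can't use `1.96' confidence intervals for IV. NBER Working Paper 31893.
\bibitem{LMMPYb} Lee, D. S., J. McCrary, M. J. Moreira, J. Porter and L. Yap (2023b). Robust conditional Wald inference for over-identified IV. arXiv:2311.15952.
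\bibitem{LV} Lov\'asz, L. and S. Vempala (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures and Algorithms} 30, 307--358.
\bibitem{Mo} Moreira, M. J. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica} 71, 1027--1048.
\bibitem{SS} Staiger, D. and J. H. Stock (1997). Instrumental variables regression with weak instruments. \emph{Econometrica} 65, 557--586.
\bibitem{SY} Stock, J. H. and M. Yogo (2005). Testing for weak instruments in linear IV regression. In \emph{Identification and Inference for Econometric Models}, Cambridge University Press, 80--108.
\bibitem{VW} Van de Sijpe, N. and F. Windmeijer (2023). On the power of the conditional likelihood ratio and related tests for weak-instrument robust inference. \emph{Journal of Econometrics} 235, 82--104.
\bibitem{Ya} Yap, L. (2023). Valid Wald inference with many weak instruments. arXiv:2311.15932.
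\end{thebibliography}

\end{document}
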